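\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1:}}

\begin{document}

\title[Droplet resolution and arrested ripening]{Droplet resolution and arrested ripening in a thermocapillary thin-film model of the B\'enard--Marangoni problem}
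\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behaviour of large solutions to the thermocapillary thin-film equation
\[
\partial_t h+\partial_x\Bigl(h^3(\partial_x^3h-g\partial_xh)+M\frac{h^2}{(1+h)^2}\partial_xh\Bigr)=0
\]
on a circle. Every weak solution with positive initial data either converges to a positive steady state or resolves, as $t\to\infty$, into a finite or countable family of droplets with zero contact angle and fixed masses. We also show that separated droplets do not undergo Ostwald ripening, although moving liquid from a smaller droplet to a larger one lowers the energy. In particular, two-droplet patterns which are not local minimisers of the energy are Lyapunov stable under positive, even perturbations. Both results rest on a friction inequality: the mass crossing the edge of a droplet is bounded by a multiple of the dissipated energy, however slowly it crosses.
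\end{abstract}
\maketitle

\section{Introduction}

When a shallow liquid layer is heated from below, its surface is warmest where the layer is thinnest. Surface tension is lowest there, and the resulting stress pulls liquid from the troughs to the crests. Pearson \cite{Pe} identified thermocapillary stresses as the cause of B\'enard's cells, and VanHook et al.\ \cite{VH} observed that in very thin layers they drain parts of the plate. Simulations of long-wave models \cite{BT,Or,SSP,KDM} suggest an unusual final state. The film breaks into a few large droplets, the remainder breaks into smaller satellites, and small droplets persist next to large ones.

For a film whose height $h$ depends on one horizontal variable, the long-wave model is
\begin{equation}\label{eq:main}
\partial_t h+\partial_x\Bigl(h^3(\partial_x^3h-g\partial_xh)+M\frac{h^2}{(1+h)^2}\partial_xh\Bigr)=0,\qquad t>0,\quad x\in\T=\R/L\mathbb Z .
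\end{equation}
Here $g>0$ measures gravity, $M>0$ is the Marangoni number, and the period $L>0$ is arbitrary. Even solutions also describe a film between two walls with no-flux conditions.

Bruell, Hilder and Jansen \cite{BHJ} followed the periodic steady states of \eqref{eq:main} from the flat film to a ruptured state. B\"ohmer, Hilder and Jansen \cite{BoHJ} constructed global branches of square and hexagonal steady states in two dimensions, and showed that they approach rupture if $M$ stays bounded. The stability results in both papers concern small amplitudes. They leave open what a heated film does after it has left the neighbourhood of the flat state, and which patterns can persist.

In this paper, we answer the first question for \eqref{eq:main}, without any restriction on the size or symmetry of the data, and we exhibit a continuum of patterns which persist. Our results are one-dimensional; see Section~\ref{sec:disc} for the two-dimensional problem.

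\subsection{Main results of the paper}
For every $m>0$, equation \eqref{eq:main} has a unique even, compactly supported, single-humped steady state $U_m$ on the line with mass $m$ and zero contact angle. We call it a \emph{droplet}. We prove that
\begin{itemize}
\item every weak solution converges to a positive steady state or resolves into droplets of fixed masses, see Theorem~\ref{thm:res};
\item in the second case, unless the limit is the ruptured periodic state, the height converges uniformly in Lagrangian coordinates and $\int_0^\infty(\min h)^{5/2}\dd t<\infty$, see Theorem~\ref{thm:res};
\item a film close to finitely many separated droplets keeps their shapes and masses unless two of them travel towards each other and nearly collide, see Theorem~\ref{thm:stab};
\item two droplets of arbitrary masses at antipodal points are stable for all time under even perturbations, see Corollary~\ref{cor:two}.
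\end{itemize}

\head{Droplet resolution} The second alternative in Theorem~\ref{thm:res} reads
\[
\Bigl\|h(t)-\sum_jU_{m_j}(\cdot-x_j(t))\Bigr\|_\infty\longrightarrow0\qquad\text{as }t\to\infty,
\]
with masses $m_j$ independent of time. Equation \eqref{eq:main} is a gradient flow, so it is not hard to see that all limit points are stationary. But the stationary states form an infinite-dimensional set. They may contain any number of humps, with arbitrary masses and contact angles, and the equation degenerates between the humps. The energy alone does not prevent a solution from drifting through this set forever.

\head{Arrested ripening} The energy of $U_m$ is strictly concave in $m$. Hence two separated droplets are never a local minimiser, and a positive film between them offers a path along which the larger could absorb the smaller. Theorem~\ref{thm:stab} shows that the flow does not take this path on any time scale.

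\head{The friction inequality} Let $D$ be the rate of energy dissipation. The Cauchy--Schwarz inequality bounds the mass transported during $[t_1,t_2]$ by $C((t_2-t_1)\int D)^{1/2}$, which is of no use for long times. We construct a functional $Z$ which locates the edge of a droplet in mass coordinates, and we prove
\begin{equation}\label{eq:friction}
|Z(h(t_2))-Z(h(t_1))|\le C\int_{t_1}^{t_2}D\dd t
\end{equation}
near every steady state with a zero, apart from the ruptured periodic ones. The constant can be taken arbitrarily small if the droplet borders on a dry interval. Like dry friction, \eqref{eq:friction} charges a price for transport which does not decrease with the speed.

The heuristic reason is the following. Up to logarithms, a neck of height $H$ with a pressure drop $K$ carries the flux $KH^{5/2}$ and dissipates $K^2H^{5/2}$. If there were no pressure drop, the film would continue through the neck into a copy of the same droplet, and so on around the circle. The work lies in making this rigorous for an edge which moves, changes its scale, and may have a corner.

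\subsection{Related results}
Our weak solutions are those of Bernis and Friedman \cite{BF}; see \cite{BP,WX} for existence results with destabilising terms. Laugesen and Pugh \cite{LP1,LP2} compared the energies of steady states of long-wave unstable thin-film equations. They asked whether solutions converge and to which state, and studied this numerically. Their test function $v_{xx}$ shows that every non-constant positive steady state $v$ of \eqref{eq:main} is energetically unstable. So the first alternative of Theorem~\ref{thm:res} involves only unstable limits once the flat film is unstable.

Cheung and Chou \cite{CC} proved asymptotic stability for single droplets and energy instability for configurations of several droplets. Burchard, Chugunova and Stephens \cite{BCS} proved convergence for a no-slip film on a cylinder, in a setting where the limit is the unique energy minimiser. These are the closest rigorous results known to us. Neither allows for a continuum of non-minimising limits. The picture of a final state made of compactly supported droplets is due to Shklyaev, Straube and Pikovsky \cite{SSP}, who obtained it numerically and formally for a closely related model. Films with a precursor layer behave differently and do ripen \cite{GW,ORS}.

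The scaling of necks goes back to formal drainage theory \cite{JW,Ha}. Our proofs also use a Modica--Mortola type calibration, Ekeland's variational principle in an elementary form, and the \L{}ojasiewicz--Simon inequality \cite{Si}. To our knowledge, the functional $Z$ and the inequality \eqref{eq:friction} are new.

\subsection{Outline of the paper}
Section~\ref{sec:setup} introduces weak solutions, mass coordinates and steady states. The functional $Z$ is defined in Section~\ref{sec:edge}, and the friction inequality is proved in Section~\ref{sec:fric}. Section~\ref{sec:res} contains the resolution theorem and Section~\ref{sec:stab} the stability theorem. Section~\ref{sec:disc} discusses what remains open.

\section{Gradient structure, stationary problem, and setup}\label{sec:setup}

We identify functions on $\T$ with periodic functions on $\R$. Put
\[
W(h)=\frac g2h^2+Mh\log\Bigl(1+\frac1h\Bigr),\qquad V(h)=\frac{W(h)}h,\qquad \lambda(h)=\log\Bigl(e^3+\frac1h\Bigr).
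\]
Direct computation gives
\begin{equation}\label{eq:W}
W'>0,\qquad W''(h)=g-\frac M{h(1+h)^2},\qquad -hV'(h)=\frac M{1+h}-\frac{gh}2 .
\end{equation}
Thus $V$ decreases strictly up to a unique minimum point $h_*$ and increases afterwards. We have $V\asymp\lambda$ and $W'\le C\lambda$ on bounded sets, and $W'/V\to1$ as $h\to0$. Also $-\frac13\le h\lambda'/\lambda\le0$.

The energy is $E(h)=\int_\T\bigl(\frac12h_x^2+W(h)\bigr)\dd x$. For positive $h\in H^3(\T)$ we set
\[
p=h_{xx}-W'(h),\qquad J=h^3p_x,\qquad D(h)=\int_\T h^3p_x^2\dd x,\qquad \Hc=W(h)+hp-\tfrac12h_x^2 .
\]
Here $-p$ is the pressure. Equation \eqref{eq:main} reads $h_t+J_x=0$, and smooth solutions satisfy $\frac{\mathrm d}{\mathrm dt}E=-D$. We will use the identity $\Hc_x=hp_x$.

\subsection{Weak solutions}

\begin{definition}
Let $h_0\in H^1(\T)$ be positive. A continuous function $h\colon[0,\infty)\times\T\to[0,\infty)$ with $h(0)=h_0$ is a \emph{weak solution} if
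\begin{enumerate}[label=(W\arabic*)]
\item $h(t)$ is positive and belongs to $H^3(\T)$ for a.e.\ $t$, and $h_t+J_x=0$ in distributions;
\item $E(h(t))+\int_s^tD\le E(h(s))$ for $s=0$ and a.e.\ $s>0$, and all $t\ge s$;
\item $\int_\T h(t)^{-1}+\int_0^t\int_\T h_{xx}^2\le C(1+t)$ for all $t$ and some $C$.
\end{enumerate}
\end{definition}

Our results hold for all weak solutions, so we need neither uniqueness nor positivity at all times.

\begin{proposition}
A weak solution exists for every positive $h_0\in H^1(\T)$. It can be chosen even if $h_0$ is even.
\end{proposition}

\begin{proof}
We follow \cite{BF}. Mollify $h_0$ and replace the factor $h^3$ in $J$ and $D$ by $h^4/(h+\varepsilon)$. The local smooth positive solution satisfies the energy identity. By \eqref{eq:W} and the inequality $\int h_x^4/h^2\le9\int h_{xx}^2$, which follows from one integration by parts,
\[
\frac{\mathrm d}{\mathrm dt}\int_\T\Bigl(\frac1{2h}+\frac\varepsilon{6h^2}\Bigr)=-\int_\T h_{xx}^2-\int_\T W''(h)h_x^2\le-\frac12\int_\T h_{xx}^2+\frac92M^2L .
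\]
As in \cite{BF}, the energy identity bounds $h$ in $C^{1/2}_x$ and $C^{1/8}_t$, uniformly in $\varepsilon$. The bound on $\int h^{-2}$ then keeps $h$ positive, so the solution is global.

As $\varepsilon\to0$, a subsequence converges locally uniformly and strongly in $L^2_{\rm loc}H^1$. Hence the energies converge at a.e.\ time, and (W3) holds by lower semicontinuity. A non-negative $H^2$-function is $O(|x-x_0|^{3/2})$ near a zero $x_0$, so (W3) forces $h(t)>0$ for a.e.\ $t$. The fluxes are bounded in $L^2$, and $p_x$ converges weakly in $L^2_{\rm loc}(\{h>0\})$. This gives (W1) and (W2). The construction preserves evenness.
\end{proof}

\subsection{Mass coordinates}
Fix $\bar m>0$ and $E_0>0$. A \emph{film} is a non-negative $h\in H^1(\T)$ with $\int_\T h=\bar m$ and $E(h)\le E_0$, together with a primitive $z\colon\R\to\R$ of $h$. It is \emph{regular} if it is positive and belongs to $H^3(\T)$. Films are uniformly bounded in $C^{1/2}$. Constants $c,C>0$ may depend on $g,M,L,\bar m,E_0$, and on the number $A_0$ fixed in Section~\ref{sec:edge}.

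We call $z(x)$ the \emph{label} of $x$. The relation $\fh(z(x))=h(x)$ defines a continuous $\bar m$-periodic function $\fh$, the \emph{profile} of the film. The profiles of $u$ and $v$ are denoted by $\fu$ and $\fv$.

We write $h_k\to h$ if both $h_k$ and $z_k$ converge uniformly after translations in $x$. Translating so that $z_k(0)=0$, we see that every sequence of films has a convergent subsequence. The energy is lower semicontinuous under this convergence. The profiles converge uniformly, since $z_k(x_k)=\zeta_k\to\zeta$ and $x_k\to x$ imply $\fh_k(\zeta_k)=h_k(x_k)\to h(x)=\fh(\zeta)$.

A weak solution is a curve of films, with
\[
z(t,x)=\int_0^xh_0\dd x'-\int_0^tJ(t',x)\dd t' .
\]
We have $\|z_t\|_{L^2(\T)}\le C\sqrt D$. Interpolation with the energy bound gives
\begin{equation}\label{eq:cont}
\|h(t)-h(s)\|_\infty+\|z(t)-z(s)\|_\infty\le C\Bigl(\int_s^t\sqrt D\Bigr)^{1/4}
\end{equation}
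whenever the integral is at most $1$. In particular, $\fh(t)$ depends continuously on $t$. By (W3), $z(t,\cdot)$ is strictly increasing. Its inverse $X(t,\zeta)$ is the position of the fluid particle with label $\zeta$.

\subsection{Stationary solutions}
A film $v$ is a \emph{steady state} if $v_{xx}-W'(v)$ is locally constant on $\{v>0\}$. If $v$ has a zero, we call its restriction to a component of $\{v>0\}$ a \emph{drop}. Each drop occupies an interval of labels whose length is its mass, and these intervals cover almost every label. A drop with zero slope at its ends is a droplet.

A \emph{chain} is a steady state which consists of finitely many equal droplets and vanishes only at their ends. These are the ruptured periodic states of \cite{BHJ}.

\begin{lemma}\label{lem:steady}
If regular films satisfy $h_k\to v$ and $D(h_k)\to0$, then $v$ is a steady state and the convergence holds in $C^2_{\rm loc}(\{v>0\})$.
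\end{lemma}

\begin{proof}
On compact subsets of $\{v>0\}$ we have $p_x\to0$ in $L^2$, and $h_{xxx}=p_x+W''(h)h_x$ is bounded in $L^2$.
\end{proof}

\begin{lemma}\label{lem:drop}
\begin{enumerate}[label=(\arabic*)]
\item A drop is symmetric about its only critical point, and $\Hc$ is a non-positive constant on it. Its height is bounded below in terms of its mass and $E_0$.
\item For $A_0>0$ there is $0<A_1\le\frac12\min\{A_0,h_*\}$ such that every drop $v$ of height at least $A_0$ satisfies $v_x^2\ge W(v)$ wherever $v\le2A_1$.
\item For each $m>0$ there is a unique droplet $U_m$ on $\R$ of mass $m$ centred at $0$. Its height $A(m)<h_*$ is continuous and strictly increasing in $m$, and $p=-V(A(m))$ on it.
\item Among non-negative $H^1$-functions of mass $m$ on intervals, vanishing at the end points, the minimisers of the energy are the translates of $U_m$. The minimal energy $\Ec(m)$ is strictly concave.
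\end{enumerate}
\end{lemma}

\begin{proof}
On a drop, $p=P$ and $\Hc$ are constant, and
\begin{equation}\label{eq:firstint}
\tfrac12v_x^2=v\bigl(V(v)+P-\Hc/v\bigr).
\end{equation}
Letting $v\to0$ gives $\Hc\le0$. The solution of $v_{xx}=W'(v)+P$ is symmetric about each critical point, and two critical points would make it positive and periodic. A drop of mass $m$ and height $A\le h_*$ has energy at least $mV(A)$, which bounds $A$ from below. This proves (1).

The bracket in \eqref{eq:firstint} is non-negative at $v=A_0$. So $\frac12v_x^2\ge v(V(v)-V(A_0))$ for $v\le A_0$, and (2) holds as soon as $V(2A_1)\ge2V(A_0)$.

For a droplet of height $A$ we have $\Hc=0$ and $P=-V(A)$, which is possible exactly for $A<h_*$. Its mass is
\[
m(A)=\sqrt2\,A^{3/2}\int_0^1\Bigl(\frac\tau{V(A\tau)-V(A)}\Bigr)^{1/2}\dd\tau .
\]
By \eqref{eq:W}, $V(A\tau)-V(A)$ decreases in $A$. Hence $m(A)$ increases continuously from $0$ to $\infty$ on $(0,h_*)$, which proves (3).

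For (4), let $h$ be a competitor and $A=\min\{\max h,h_*\}$. Then $V(h)\ge V(A)$, and Young's inequality gives
\[
\int\bigl(\tfrac12h_x^2+W(h)\bigr)\ge mV(A)+2\int_0^A\sqrt{2y\,(V(y)-V(A))}\dd y=:e(A,m).
\]
Since $\partial_Ae=V'(A)(m-m(A))$, the right-hand side is smallest exactly at $A=A(m)$, where it equals the energy of $U_m$. In the case of equality, $h$ consists of the two halves of $U_m$ and possibly a plateau at height $A(m)$. The mass constraint excludes the plateau. Finally, $\Ec(m)=\min_Ae(A,m)$ is a minimum of affine functions, and the slope $V(A(m))$ of the optimal one is strictly decreasing.
\end{proof}

A chain has height at least $\bar m/L$, so the number of its droplets is bounded. The set $\Cc$ of profiles of chains therefore consists of the shifts of finitely many functions. It is compact and may be empty.

\section{The edge functional}\label{sec:edge}

In this section and the next, we fix a label $\zeta_0$ and a height $A_0>0$, and take $A_1$ from Lemma~\ref{lem:drop}. A steady state $v$ is \emph{admissible} if it has a zero and $\fv(\zeta_0)\ge A_0$. We then denote by $\beta$ the label of the right end of the drop containing $\zeta_0$. Our aim is to extend $\beta$ to a functional on all films.

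\subsection{Flanks and windows}
Put
\[
\theta(s)=s^{1/3}\lambda(s)^{2/3},\qquad\varphi(s)=\frac s{\theta(s)},\qquad\gamma(s)=s\,\theta(s)^2,\qquad\Gamma(H)=H^2\sqrt{W(H)} .
\]
At mass distance $s$ from the end of a droplet, the slope is of order $\theta(s)$ and the squared height is of order $s\theta(s)$. Since $\frac19\le s\theta'/\theta\le\frac13$, the functions $\theta$, $\varphi$, $\gamma$ and $s/\theta^2$ are increasing, and
\begin{equation}\label{eq:phi}
\varphi(Rs)\le R^{8/9}\varphi(s)\quad(R\ge1),\qquad\varphi(Rs)\le R^{2/3}\varphi(s)\quad(R\le1).
\end{equation}
If $H^2=s\theta(s)$ with $s$ in a bounded set, then $\lambda(H)\asymp\lambda(s)$, and hence
\begin{equation}\label{eq:scales}
s\asymp H^{3/2}\lambda(H)^{-1/2},\qquad H\lambda(H)\asymp\theta(s)^2,\qquad\Gamma(H)\asymp\gamma(s).
\end{equation}

We say that a film has a \emph{flank up to} $\zeta_*\in(\zeta_0,\zeta_0+2\bar m]$ if the following holds on the set of points with labels in $[\zeta_0,\zeta_*)$: the film is positive and $C^1$, and $h_x\le-\sqrt{W(h)/2}$ wherever $h<A_1$. By Lemma~\ref{lem:drop}, an admissible steady state has a flank up to $\beta$. There is $c_0\in(0,1]$ such that every flank satisfies
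\begin{equation}\label{eq:flank}
\fh(\zeta)^2\ge c_0(\zeta_*-\zeta)\,\theta(\zeta_*-\zeta)\qquad\text{for }\zeta_0\le\zeta<\zeta_* .
\end{equation}
This is clear where $\fh\ge A_1$. If $H=\fh(\zeta)<A_1$, then the film decreases from there on, so
\[
\zeta_*-\zeta\le\int_0^Hy\sqrt{2/W(y)}\dd y\le CH^{3/2}\lambda(H)^{-1/2},
\]
and \eqref{eq:scales} applies. We set $\Lambda=4/c_0$.

Let $\eta(\tau)=30\tau^2(1-\tau)^2$ on $[0,1]$ and $\eta=0$ elsewhere, so that $\int\eta=1$. A \emph{window} is a pair $(b,s)$ with $b\ge\zeta_0$ and $s>0$. It stands for the interval of labels $[b,b+s]$. We define its length, its height and its cost by
\[
\ell=\int_\R\eta\Bigl(\frac{z(x)-b}s\Bigr)\dd x,\qquad a=\frac s\ell,\qquad\Pi=s+\frac{a^2}{\theta(s)} .
\]
For a positive film, $a$ is a weighted harmonic mean of $\fh$ over $[b,b+s]$. For every film, $a$ lies between the minimum and the maximum of $\fh$ on that interval. The \emph{edge functional} is
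\[
Z(h)=\inf_{(b,s)}\,(b+\Lambda\Pi).
\]
It looks for the first place to the right of $\zeta_0$ where the film is thin, and it selects the scale of that place.

Inequality \eqref{eq:flank} implies that every window satisfies
\begin{equation}\label{eq:lower}
b+\Lambda\Pi\ge\zeta_*+\tfrac12\Lambda\Pi .
\end{equation}
Indeed, let $r=\zeta_*-b$. If $r\le2s$, then $r\le2\Pi$. Otherwise $\zeta_*-\zeta\ge r/2>s$ on the window, so $a^2\ge\frac12c_0r\theta(s)$ and $r\le2\Pi/c_0$.

\begin{lemma}\label{lem:Zcont}
Let $h_k\to v$ with $v$ admissible. Then $Z(h_k)\to\beta$. Moreover, any optimal windows for $h_k$ satisfy $b_k\to\beta$ and $\Pi_k\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:firstint} the drop has bounded slope, so $\fv^2\le C_vs$ on $[\beta-s,\beta]$. The window $(\beta-s,s)$ gives $\limsup Z(h_k)\le\beta+\Lambda(s+C_v\varphi(s))$, and we let $s\to0$. Conversely, $\fv$ satisfies \eqref{eq:flank} with $\zeta_*=\beta$. For each small $\varepsilon>0$ and large $k$, the profile $\fh_k$ therefore satisfies \eqref{eq:flank} with $\zeta_*=\beta-\varepsilon$. Both claims now follow from \eqref{eq:lower}.
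\end{proof}

\subsection{Evolution of the edge functional}
For a regular film, $\Pi\ge(\min h)^2/\theta(s)\to\infty$ as $s\to0$, so optimal windows exist. For any window, let
\[
Y=\max_{[b,b+s]}\fh^2,\qquad\Sigma=\frac{a^3Y^{1/2}}{\theta(s)\,s^{3/2}},
\]
and let $S(h)$ be the supremum of $\Sigma$ over the optimal windows.

\begin{lemma}\label{lem:chain}
Suppose that a weak solution satisfies $S(h(t))\le\kappa\sqrt{D(h(t))}$ for a.e.\ $t\in(t_1,t_2)$. Then
\[
|Z(h(t_2))-Z(h(t_1))|\le C\kappa\int_{t_1}^{t_2}D\dd t .
\]
\end{lemma}

\begin{proof}
For $\delta\le1$, let $Z_\delta(t)$ be the infimum over windows with $s\ge\delta$. Comparison with $(\zeta_0,1)$ shows that only windows with $b-\zeta_0+s\le C$ matter. For a fixed such window, $z_t=-J$ gives $\dot\ell=-s^{-1}\int\eta'((z-b)/s)J\dd x$. The integral of $h^3\dd x$ over the window equals $\int_b^{b+s}\fh^2\dd\zeta\le sY$. Hence
\[
|\dot\ell|\le Cs^{-1}\sqrt{sYD},\qquad|\dot\Pi|=\frac{2a^3|\dot\ell|}{s\,\theta(s)}\le C\Sigma\sqrt D .
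\]
As $\Sigma$ is bounded for $s\ge\delta$, the function $Z_\delta$ is absolutely continuous. At a.e.\ $t$, both $Z_\delta$ and $t\mapsto z(t)\in L^2_{\rm loc}$ are differentiable. At such times $\dot Z_\delta=\Lambda\dot\Pi$ for any window which attains $Z_\delta(t)$.

We next bound $\Sigma$ at such a window, independently of $\delta$. Put $\vartheta=1+\|h_x\|_\infty$, so that $|\partial_\zeta\fh^2|=2|h_x|\le2\vartheta$. Let $n=4^9$, so that $\theta(ns)\ge4\theta(s)$. If $a^2\ge2n\vartheta s$, then $\fh^2\le2a^2$ on $[b,b+ns]$. Comparison with the window $(b,ns)$ then gives $a^2\le2ns\theta(s)\le Cs$. In either case $a^2\le C\vartheta s$ and $Y\le C\vartheta s$. Thus
\[
\Sigma\le C\vartheta^2\le C(1+\|h_{xx}\|_{L^2}).
\]
By (W2) and (W3), the derivatives $\dot Z_\delta$ have a common integrable majorant on $(t_1,t_2)$.

If $h(t)$ is regular, then for small $\delta$ the windows attaining $Z_\delta(t)$ are optimal, and $|\dot Z_\delta(t)|\le C\kappa D$. Also $Z_\delta(t)\to Z(h(t))$ for every $t$. Fatou's lemma, applied along a sequence $\delta\to0$, completes the proof.
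\end{proof}

\section{The friction inequality}\label{sec:fric}

In view of Lemma~\ref{lem:chain}, inequality \eqref{eq:friction} follows from a static estimate.

\begin{proposition}\label{prop:fric}
Let $h_k$ be regular films with $h_k\to v$, where $v$ is admissible.
\begin{enumerate}[label=(\alph*)]
\item If $v$ is not a chain, there is $\kappa<\infty$ with $S(h_k)\le\kappa\sqrt{D(h_k)}$ for all large $k$.
\item If $v$ vanishes on an interval adjacent to the right end of the drop containing $\zeta_0$, then this holds for every $\kappa>0$.
\end{enumerate}
\end{proposition}

We first bound $\Sigma$ in terms of the cost of an optimal window, and then bound the cost in terms of $D$.

\subsection{Regularity at an optimal window}

\begin{lemma}\label{lem:press}
Every regular film satisfies $hp\le CD^{2/5}$ everywhere.
\end{lemma}

\begin{proof}
Suppose that $q=p(x_0)>0$, and let $H=h(x_0)$. By reflection we may assume $h_x(x_0)\ge0$. As long as $p\ge q/2$ to the right of $x_0$, we have $h_{xx}\ge q/2$ because $W'>0$. So $h$ increases and $h(x_0+r)\ge H+qr^2/4$. By periodicity, $p$ reaches $q/2$ at a first point $x_1<x_0+L$. Then
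\[
\frac{q^2}4\le D\int_{x_0}^{x_1}h^{-3}\dd x\le CDH^{-5/2}q^{-1/2}.\qedhere
\]
\end{proof}

For a regular film, put $y=\fh^2$, a $C^2$-function of the label. Then $y'=2h_x$ and
\[
y''=2h_{xx}/h\le C\bigl(D^{2/5}h^{-2}+\lambda(h)h^{-1}\bigr).
\]
The right-hand side decreases in $h$. Let $0<\sigma\le1$ and $\Theta=D^{1/5}+\theta(\sigma)$. By \eqref{eq:scales}, for every $0<y_1\le\sigma\theta(\sigma)$,
\begin{equation}\label{eq:semi}
y''\le C\Theta^2/y_1\qquad\text{wherever }y\ge y_1/2 .
\end{equation}

The next lemma produces a cheap window near any low point.

\begin{lemma}\label{lem:comp}
Let $h$ be regular, $0<\sigma\le1$ and $\Theta=D^{1/5}+\theta(\sigma)$. If $\zeta\ge\zeta_0+\sigma$ and $y(\zeta)\le\sigma\theta(\sigma)$, then
\[
Z(h)\le\zeta+C\Theta\,\varphi\bigl(y(\zeta)/\Theta\bigr).
\]
\end{lemma}

\begin{proof}
Put $\tau=y(\zeta)/\Theta\le\sigma$. Let $b$ minimise $y(\cdot)+\Theta|\cdot-\zeta|$ over $\R$, and let $y_1=y(b)$. Then
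\[
y_1\le y(\zeta),\qquad|b-\zeta|\le\tau,\qquad y\ge y_1-\Theta|\cdot-b| .
\]
In particular, $b\ge\zeta_0$ and $|y'(b)|\le\Theta$. Let $s=y_1/(2\Theta)\le\tau$. On $[b,b+s]$ we have $y\ge y_1/2$, so \eqref{eq:semi} and Taylor's formula give $y\le Cy_1$ there. The window $(b,s)$ therefore has $a^2/\theta(s)\le C\Theta\varphi(s)\le C\Theta\varphi(\tau)$. Since also $s\le\tau=\theta(\tau)\varphi(\tau)\le\Theta\varphi(\tau)$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:Sigma}
Let $h$ be regular, and let $(b,s)$ be an optimal window with $\Pi\le1$ and $b\ge\zeta_0+2\Pi$. Then
\[
\Sigma^2\le C\bigl(\gamma(\Pi)+\gamma(\Pi)^{1/5}D^{4/5}\bigr).
\]
\end{lemma}

\begin{proof}
Put $\Theta=D^{1/5}+\theta(\Pi)$ and $R=a^2/(s\Theta)$. Then $\Pi\ge R\Theta\varphi(s)$ and $a^2\le\Pi\theta(\Pi)$.

Let $I=[b-s,b+2s]$, and let $\zeta\in I$ satisfy $y(\zeta)\le a^2$. Put $\tau=y(\zeta)/\Theta\le Rs$. Lemma~\ref{lem:comp} with $\sigma=\Pi$ gives $b+\Lambda\Pi\le b+2s+C\Theta\varphi(\tau)$. Since $\Lambda\ge4$ and $s\le\Pi$, we obtain
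\begin{equation}\label{eq:opt}
R\,\varphi(s)\le C\varphi(\tau).
\end{equation}
There is at least one such label $\zeta_1\in[b,b+s]$. If $R\ge1$, then \eqref{eq:opt} and \eqref{eq:phi} give $R\le CR^{8/9}$. Hence $R\le C$ in all cases.

Now \eqref{eq:opt} and \eqref{eq:phi} yield $R\le C(\tau/s)^{2/3}$, that is, $y(\zeta)\ge cR^{1/2}a^2$. After decreasing $c$ we have $cR^{1/2}\le1$, so this lower bound holds on all of $I$. By \eqref{eq:semi},
\[
y''\le B:=CR^{-5/2}a^2s^{-2}\qquad\text{on }I .
\]
Since $y(\zeta_1\pm s)>0$, Taylor's formula gives $s|y'(\zeta_1)|\le a^2+Bs^2/2$. Applying it once more, we find $Y\le2a^2+Bs^2\le CR^{-5/2}a^2$. Therefore
\[
\Sigma^2=\frac{a^6Y}{\theta(s)^2s^3}\le CR^{3/2}\Theta^4\frac s{\theta(s)^2}\le C\bigl(\theta(\Pi)^4+D^{4/5}\bigr)\frac\Pi{\theta(\Pi)^2}.
\]
Finally, $\Pi\le\theta(\Pi)^3$ is equivalent to $\Pi/\theta(\Pi)^2\le\gamma(\Pi)^{1/5}$.
\end{proof}

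\subsection{Descent along a flank}
The next lemma says that a film with small dissipation descends steeply to the height at which $\Gamma$ is comparable to $D$.

\begin{lemma}\label{lem:descent}
Let $h_k$ be regular films with $h_k\to v$, where $v$ is admissible. Let $0<H_k\to0$ and $D(h_k)\le K_k^2\,\Gamma(H_k)$. Assume that either
\begin{enumerate}[label=(\alph*)]
\item $K_k\to0$ and $v$ is not a chain, or
\item $K_k$ is bounded and $v$ is as in Proposition~\ref{prop:fric}(b).
\end{enumerate}
Then, for large $k$, the film $h_k$ has a flank up to a label $\zeta_k$ with $\fh_k(\zeta_k)=H_k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:steady} applies. Let $P$ be the value of $p$ on the drop of $v$ containing $\zeta_0$. Put $K=\sup K_k$ and $P_0=|P|+1+(1+C_0)K$, where $C_0$ is the constant in \eqref{eq:neck} below, which depends only on $g$ and $M$. Choose $A_2\le A_1$ such that $V\ge20P_0$ and $W'\ge\frac34V$ on $(0,A_2]$. Then
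\begin{equation}\label{eq:convex}
|hp|\le\tfrac1{20}W(h)\quad\text{and}\quad h_{xx}\ge\tfrac12V(h)\ge1\qquad\text{wherever }h\le A_2,\ |p|\le P_0 .
\end{equation}
We write $h=h_k$ and take $k$ large.

\step1 Descent. Let $x_0$ be the point on the decreasing side of the drop with $v(x_0)=A_2/2$. By Lemmas~\ref{lem:steady} and \ref{lem:drop}, $h$ has a flank up to the label of $x_0$. Moreover, $h_x(x_0)<-\sqrt{W(h(x_0))/2}$ and $p(x_0)\to P$.

Let $x_1\in(x_0,x_0+L)$ be the first point at which $h=H_k$ or $h_x=-\sqrt{W(h)/2}$. If $h(x_1)=H_k$, we are done. So suppose, along a subsequence, that $H:=h(x_1)>H_k$. Then $D\le K_k^2\Gamma(H)$ and
\[
\int_{x_0}^{x_1}h^{-3}\dd x\le\int_H^\infty r^{-3}\sqrt{2/W(r)}\dd r\le\frac1{\Gamma(H)} .
\]
Hence $\int_{x_0}^{x_1}|p_x|\le K_k$. By \eqref{eq:convex},
\[
\Hc(x_1)=\tfrac34W(H)+Hp(x_1)\ge\tfrac12W(H).
\]

\step2 Crossing a neck. Let $I=[x_1,x_2]$ be the largest interval with $x_2\le x_1+L$ on which $|p|\le P_0$ and $\Hc\ge\frac14W(H)$. Let $I'$ be a component of $I\cap\{h<A_2\}$. There $2W(h)\ge\Hc\ge\frac14W(H)$, so $H':=\inf_{I'}h\ge cH$. By \eqref{eq:convex}, $h$ is convex on $I'$ and $h_x^2\ge V(h)(h-H')$. Using $\lambda(r)\ge\lambda(H')(H'/r)^{1/3}$ for $r\ge H'$, we obtain for $j=1,3$
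\[
\int_{I'}h^{-j}\dd x\le2\int_{H'}^{A_2}\frac{r^{-j}\dd r}{\sqrt{V(r)(r-H')}}\le C\frac{(H')^{1/2-j}}{\sqrt{\lambda(H')}}\le C\frac{H^{1-j}}{\sqrt{W(H)}} .
\]
The constants here depend only on $g$ and $M$. The Cauchy--Schwarz inequality and $\Hc_x=hp_x$ now give
\begin{equation}\label{eq:neck}
\int_{I'}|p_x|\dd x\le C_0K_k,\qquad\int_{I'}|\Hc_x|\dd x\le C_0K_kH\le\tfrac1{20}W(H).
\end{equation}

\step3 Case (b). Let $x_\beta$ be the right end of the drop, and let $v=0$ on $[x_\beta,x_\beta+d]$. Then $x_\beta+d\le x_0+L$, and $h<A_2$ on $[x_0,x_\beta+d]$. Suppose that $x_2<x_\beta+d$. Then $I$ is a single component, and \eqref{eq:neck} gives $|p(x_2)|<P_0$ and $\Hc(x_2)>\frac14W(H)$. This contradicts the maximality of $I$. So $|p|\le P_0$ on $[x_0,x_\beta+d]$, and $h_{xx}\ge1$ there by \eqref{eq:convex}. This is impossible, since $h_k\to0$ uniformly on $[x_\beta,x_\beta+d]$.

\step4 Case (a). By the $C^{1/2}$-bound, the number of components $I'$ which meet $\{h<A_2/2\}$ is bounded independently of $k$. On the rest of $I$ we have $h\ge A_2/2$, so the integral of $|p_x|+|\Hc_x|$ there is $O(\sqrt D)=O(K_kH)$. Together with \eqref{eq:neck}, this shows that $p$ varies by $O(K_k)$ and $\Hc$ by $O(K_kH)$ on $I$. Since $K_k\to0$, maximality forces $x_2=x_1+L$.

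Thus $p\to P$ uniformly on $\T$, and $\Hc>0$ on $\T$. On every drop of $v$ we therefore have $p=P$ and $\Hc\ge0$. By Lemma~\ref{lem:drop}, all drops of $v$ are droplets of the same height. By \eqref{eq:convex}, $v$ does not vanish on any interval. So $v$ is a chain, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fric}]
Write $D_k=D(h_k)$, and choose optimal windows with $\Sigma_k\ge\frac12S(h_k)$. By Lemma~\ref{lem:Zcont}, $\Pi_k\to0$ and Lemma~\ref{lem:Sigma} applies for large $k$. If the claim fails, that lemma shows that along a subsequence $D_k/\gamma(\Pi_k)$ tends to $0$ in case (a), and is bounded in case (b).

Fix $\varepsilon\in(0,1)$, and put $\sigma_k=\varepsilon\Pi_k$ and $H_k^2=\sigma_k\theta(\sigma_k)$. By \eqref{eq:scales}, $\Gamma(H_k)\asymp\gamma(\sigma_k)\ge\varepsilon^{5/3}\gamma(\Pi_k)$. So Lemma~\ref{lem:descent} applies with $K_k^2=D_k/\Gamma(H_k)$. It provides a flank up to a label $\zeta_k$ with $y(\zeta_k)=\sigma_k\theta(\sigma_k)$. As $H_k\to0$, these labels stay away from $\zeta_0$.

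For large $k$ we have
\[
D_k\le CK_k^2\gamma(\sigma_k)=CK_k^2\,\theta(\sigma_k)^5\lambda(\sigma_k)^{-2}\le\theta(\sigma_k)^5 .
\]
We apply Lemma~\ref{lem:comp} with $\sigma=\sigma_k$, for which $\Theta\le2\theta(\sigma_k)$, and combine it with \eqref{eq:lower}:
\[
\zeta_k+\tfrac12\Lambda\Pi_k\le Z(h_k)\le\zeta_k+C\theta(\sigma_k)\varphi(\sigma_k)=\zeta_k+C\varepsilon\Pi_k .
\]
Here $C$ does not depend on $\varepsilon$. For small $\varepsilon$ this is a contradiction.
\end{proof}

From now on we write $Z^+$ and $S^+$ for $Z$ and $S$. Reflecting both $x$ and the labels gives $Z^-$ and $S^-$, which describe the left end of the drop and have the same properties.

\section{Droplet resolution}\label{sec:res}

\begin{theorem}[Droplet resolution]\label{thm:res}
Let $g,M,L>0$, and let $h$ be a weak solution of \eqref{eq:main} with mass $\bar m$. Then exactly one of the following occurs as $t\to\infty$:
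\begin{enumerate}[label=(\roman*)]
\item $h(t)$ converges uniformly to a positive steady state;
\item $\min h(t)\to0$, and there are finitely or countably many masses $m_j>0$ with $\sum_jm_j=\bar m$, and positions $x_j(t)$, such that
\begin{equation}\label{eq:res}
\Bigl\|h(t)-\sum_jU_{m_j}(\cdot-x_j(t))\Bigr\|_\infty\longrightarrow0 .
\end{equation}
\end{enumerate}
Suppose that (ii) holds and that the droplets do not form a chain. Then the profile $\fh(t)$ converges uniformly, one can take $x_j(t)=X(t,\zeta_j)$ for fixed labels $\zeta_j$, and
\begin{equation}\label{eq:rate}
\int_0^\infty\bigl(\min h(t)\bigr)^{5/2}\dd t<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Take $E_0=E(h_0)$. By (W2), $\int_0^\infty D<\infty$, and $E(h(t))$ decreases to a limit $E_\infty$ along a set of times of full measure. We may assume that $h(t)$ is regular at these times, and we call them \emph{good}. Let $\omega$ be the set of uniform limits of $\fh(t_k)$ along sequences $t_k\to\infty$. It is non-empty, compact and connected.

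\step1 Limit points. Suppose that $t_k\to\infty$ and $h(t_k)\to v$. There are good times $t_k'\in[t_k,t_k+1]$ with $D(h(t_k'))\to0$, and $h(t_k')\to v$ by \eqref{eq:cont}. So $v$ is a steady state by Lemma~\ref{lem:steady}, and $E(v)\le E_\infty$. If $v$ is positive, the convergence holds in $C^2$ and $E(v)=E_\infty$.

By (W3), there are also good times tending to infinity at which $h$ is bounded in $H^2$. They yield a limit $u\in H^2(\T)$ with $E(u)=E_\infty$. Since $u_x=0$ wherever $u=0$, every drop of $u$ is a droplet.

\step2 A positive limit point. Suppose that $h(t_k)$ converges uniformly to a positive steady state $v$. We use the \L{}ojasiewicz--Simon inequality \cite{Si}; see \cite{RH,Ch} for the constrained and the abstract form. As $W$ is analytic on $(0,\infty)$, there are $\nu\in(0,\frac12]$ and $C_v$ such that
\[
|E(f)-E(v)|^{1-\nu}\le C_v\inf_{P\in\R}\|f_{xx}-W'(f)-P\|_{L^2}
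\]
for all $f$ of mass $\bar m$ in an $H^2$-neighbourhood of $v$.

Let $\mathcal U$ be a small ball around $v$ in the uniform norm. Regular films in $\mathcal U$ with $D\le1$ are bounded in $H^3$, so they lie in that neighbourhood. Hence $|E-E_\infty|^{1-\nu}\le C_v'\sqrt D$ for all regular films in $\mathcal U$, the case $D>1$ being trivial.

Put $\Delta(t)=\int_t^\infty D$. By (W2), $\Delta(t)\le E(h(t))-E_\infty$ for a.e.\ $t$. While $h(t)\in\mathcal U$ and $\Delta>0$, it follows that $\sqrt D\le-(C_v'/\nu)\frac{\mathrm d}{\mathrm dt}\Delta^\nu$. So the integral of $\sqrt D$ from $t_k$ up to the exit time from $\mathcal U$ is $O(\Delta(t_k)^\nu)$. By \eqref{eq:cont}, the solution never exits if $k$ is large, and $h(t)\to v$. This is alternative (i).

From now on we assume that every element of $\omega$ has a zero. In particular, $\min h(t)\to0$.

\step3 Persistence of drops. Let $t_k\to\infty$ with $\fh(t_k)\to\fv$. Let $T_k\ge t_k$ and $\rho>0$ be such that $\dist(\fh(t),\Cc)\ge\rho$ on $[t_k,T_k]$. This condition is void if $\Cc$ is empty. We claim that the drops of every limit point of $\fh(T_k)$ occupy the same label intervals as those of $\fv$.

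Let $(\alpha,\beta)$ be the interval of a drop of $\fv$, and let $\zeta_0$ be its midpoint. By Lemma~\ref{lem:drop}, we can choose $A_0$ such that every drop of mass $\beta-\alpha$ has height at least $2A_0$. Let $T_k'\le T_k$ be maximal with $\fh(t,\zeta_0)\ge A_0$ on $[t_k,T_k']$.

There is $\kappa$ such that $S^\pm\le\kappa\sqrt D$ at all good times in $[t_k,T_k']$, for all large $k$. Otherwise, a sequence of violating films would have a subsequence converging to an admissible steady state which is not a chain, contrary to Proposition~\ref{prop:fric}(a). Lemma~\ref{lem:chain} now gives
\[
|Z^\pm(h(T_k'))-Z^\pm(h(t_k))|\le C\kappa\int_{t_k}^\infty D\dd t\longrightarrow0 .
\]
By Lemma~\ref{lem:Zcont}, every limit point $\fv'$ of $\fh(T_k')$ has a drop which occupies exactly $(\alpha,\beta)$. That drop is symmetric, so $\fv'(\zeta_0)\ge2A_0$. Consequently, $T_k'=T_k$ for large $k$. The drops of $\fv$ cover almost every label, so the claim follows.

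\step4 No chain in $\omega$. Suppose that $\omega\cap\Cc=\emptyset$. Then $\dist(\fh(t),\Cc)$ is bounded below for large $t$. By Step 3, the drops of every $\fv\in\omega$ occupy the same intervals as the droplets of $\fu$. Let $m_j$ and $\zeta_j$ be the lengths and midpoints of these intervals. Since
\[
E(v)\le E_\infty=E(u)=\sum_j\Ec(m_j),
\]
Lemma~\ref{lem:drop}(4) shows that each drop of $v$ is a droplet. Hence $\fv=\fu$, and $\fh(t)\to\fu$.

Put $x_j(t)=X(t,\zeta_j)$. Any sequence of times tending to infinity has a subsequence along which, after translations, $h(t)$ converges to a film with profile $\fu$. Along it, $x_j(t)$ converges to the centre of the $j$-th droplet of that film. Droplets have uniformly bounded slopes, and their widths add up to at most $L$. So $\sum_j\|U_{m_j}\|_\infty<\infty$, and \eqref{eq:res} follows.

Moreover, $\Gamma(\min h(t))\le C'D(h(t))$ at all large good times, for some $C'$. Otherwise, Lemma~\ref{lem:descent}(a) with $H_k=\frac12\min h(t_k)$ would produce a point at which $h(t_k)$ is smaller than its minimum. Since $\Gamma(H)\ge cH^{5/2}$, this proves \eqref{eq:rate}.

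\step5 A chain in $\omega$. Suppose that $\omega\cap\Cc\ne\emptyset$. We first note that drops are preserved under limits. If convergent steady states have drops on intervals which converge to $(\alpha,\beta)$ with $\alpha<\beta$, then the limit vanishes at $\alpha$ and $\beta$ and is positive in between. This follows from Lemma~\ref{lem:drop}(1) and from \eqref{eq:flank} on both sides.

Let $\fv=\lim\fh(t_k)\in\omega\setminus\Cc$ and $0<\rho<\dist(\fv,\Cc)$. Apply Step 3 with $T_k$ the first time after $t_k$ at which $\dist(\fh(t),\Cc)=\rho$. We obtain an element of $\omega$ at distance $\rho$ from $\Cc$ with the same drop intervals as $\fv$. Letting $\rho\to0$, we see that $\fv$ has the drop intervals of a chain.

Thus every element of $\omega$ consists of $N$ drops of mass $\bar m/N$, where $N$ is one of the finitely many numbers for which a chain exists. The elements with a given $N$ form a closed set. As $\omega$ is connected, only one $N$ occurs. Considering $u$, we find $E_\infty=N\Ec(\bar m/N)$. By Lemma~\ref{lem:drop}(4), every limit point consists of $N$ droplets of mass $\bar m/N$. These fill the circle, so all limit points are translates of one chain. This gives \eqref{eq:res} and completes the proof.
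\end{proof}

\section{Stability of droplet patterns}\label{sec:stab}

Let $u=\sum_{j=1}^NU_{m_j}(\cdot-\xi_j)$ be a configuration of droplets with disjoint supports in $\T$, listed from left to right. Put $\zeta_j=\int_0^{\xi_j}u\dd x$. If $N\ge2$, then $u$ is not a local minimiser of $E$ at fixed mass, because $\Ec$ is strictly concave.

\begin{theorem}[Arrested ripening]\label{thm:stab}
For all $d,\varepsilon>0$ there is $\delta>0$ with the following property. Let $h$ be a weak solution with $\int_\T h_0=\int_\T u$ and $\|h_0-u\|_{H^1}\le\delta$, and put $x_j(t)=X(t,\zeta_j)$. Let $T\in[0,\infty]$ be the first time at which one of the gaps between the supports of the functions $U_{m_j}(\cdot-x_j(t))$ has length at most $d$. Then
\[
\Bigl\|h(t)-\sum_{j=1}^NU_{m_j}(\cdot-x_j(t))\Bigr\|_\infty+\|\fh(t)-\fu\|_\infty\le\varepsilon\qquad\text{for }0\le t<T .
\]
\end{theorem}

\begin{proof}
Take $E_0=E(u)+1$ and $A_0=\frac12\min_jA(m_j)$. Let the $j$-th droplet occupy the labels $(\beta_{j-1},\beta_j)$. Indices are extended periodically. Let $Z_j^\pm$ and $S_j^\pm$ be the functionals based at the label $\zeta_j$, and put
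\[
\mu=\max_j\max\bigl\{|Z_j^+-\beta_j|,\ |Z_j^--\beta_{j-1}|\bigr\}.
\]
For $\rho<A_0$, call a film \emph{$\rho$-close} if $\|\fh-\fu\|_\infty\le\rho$ and all gaps between the supports of $U_{m_j}(\cdot-x_j)$, where $z(x_j)=\zeta_j$, have length at least $d$.

As $\rho\to0$, such films accumulate only at configurations of the droplets $U_{m_j}$ separated by dry intervals of length at least $d$. By compactness and Proposition~\ref{prop:fric}(b), there is $\rho'=\rho'(\rho)\to0$ such that every $\rho$-close film satisfies
\begin{equation}\label{eq:close}
\Bigl\|h-\sum_jU_{m_j}(\cdot-x_j)\Bigr\|_\infty\le\rho',\qquad\text{and}\qquad S_j^\pm\le\rho'\sqrt D\ \text{ if it is regular.}
\end{equation}

\step1 A lower bound for the energy. Let $h$ be $\rho$-close and positive almost everywhere, with $\rho$ small. Let $y_j$ be the centre of the gap to the right of the $j$-th droplet. On $[y_j-d/2,y_j+d/2]$, where $h\le\rho'$, we define
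\[
\psi(x)=\tfrac12\bigl(|x-y_j|-d/4\bigr)_+^2,\qquad\tilde h=\min\{h,\psi\}.
\]
Elsewhere we put $\tilde h=h$. Since $\rho'<d^2/32$, we have $\tilde h=h$ near the ends of these intervals. Let $\nu=\int_\T(h-\tilde h)>0$. Because $\psi_{xx}\le1$,
\[
\tfrac12\int(h_x^2-\tilde h_x^2)\ge\int\psi_x(h-\tilde h)_x\ge-\nu .
\]
As $W'$ is decreasing near $0$, we also have $\int(W(h)-W(\tilde h))\ge W'(\rho')\nu$. Let $\tilde m_j$ be the mass of $\tilde h$ between $y_{j-1}$ and $y_j$. Lemma~\ref{lem:drop}(4) yields
\begin{equation}\label{eq:trim}
E(h)\ge\sum_j\Ec(\tilde m_j)+(W'(\rho')-1)\nu .
\end{equation}

The points with $|x-y_j|\le d/4$ have labels within $\nu$ of $z(y_j)$. So the window $(z(y_j)-2\nu,4\nu)$ has length $\ell\ge cd$ and cost $\Pi\le C_d\nu$. Here and below, $C_d$ depends on $u$ and $d$ but not on $\rho$. It follows that $Z_j^+\le z(y_j)+C_d\nu$, and by reflection $Z_{j+1}^-\ge z(y_j)-C_d\nu$. Therefore
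\begin{equation}\label{eq:labels}
|z(y_j)-\beta_j|\le\mu+C_d\nu,\qquad|\tilde m_j-m_j|\le2\mu+C_d\nu .
\end{equation}
The function $\Ec$ is locally Lipschitz, $\tilde m_j\to m_j$ as $\rho\to0$, and $W'(\rho')\to\infty$. So \eqref{eq:trim} and \eqref{eq:labels} give, for small $\rho$,
\begin{equation}\label{eq:coerc}
E(h)\ge E(u)-C_*\mu+\nu ,
\end{equation}
with $C_*$ independent of $\rho$.

\step2 Trapping. Put $\Delta(t)=\int_0^tD$. By \eqref{eq:close} and Lemma~\ref{lem:chain}, we can fix $\rho$ so small that $\rho+\rho'\le\varepsilon$, that \eqref{eq:coerc} holds, and that
\[
\mu(t)\le\mu(0)+\frac{\Delta(t)}{2C_*}
\]
as long as the solution remains $\rho$-close. During this time, (W2) and \eqref{eq:coerc} imply
\begin{equation}\label{eq:trap}
\tfrac12\Delta(t)+\nu(t)\le E(h_0)-E(u)+C_*\mu(0).
\end{equation}

Suppose that the theorem fails. Then there are solutions $h_k$ with $h_k(0)\to u$ in $H^1$, and times $T_k$, such that $h_k$ is $\rho$-close on $[0,T_k]$ and $\|\fh_k(T_k)-\fu\|_\infty=\rho$. By Lemma~\ref{lem:Zcont}, the right-hand side of \eqref{eq:trap} tends to $0$. Hence $\Delta$, $\nu$ and $\mu$ tend to $0$ at the times $T_k$.

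By \eqref{eq:labels}, any limit point $v$ of $h_k(T_k)$ satisfies $\fv(\beta_j)=0$ for all $j$. Also $E(v)\le E(u)=\sum_j\Ec(m_j)$. Lemma~\ref{lem:drop}(4) gives $\fv=\fu$, which contradicts $\|\fv-\fu\|_\infty=\rho$.
\end{proof}

Symmetry prevents the droplets from moving, and then the conclusion holds for all time.

\begin{corollary}\label{cor:two}
Let $u=U_{m_1}+U_{m_2}(\cdot-L/2)$, where the two supports are disjoint. For every $\varepsilon>0$ there is $\delta>0$ such that every even weak solution with $\int_\T h_0=m_1+m_2$ and $\|h_0-u\|_{H^1}\le\delta$ satisfies
\[
\sup_{t\ge0}\|h(t)-u\|_\infty\le\varepsilon .
\]
Moreover, Theorem~\ref{thm:res}(ii) holds, and the limit contains two droplets whose masses are within $\varepsilon$ of $m_1$ and $m_2$.
\end{corollary}

\begin{proof}
For an even solution, $z(t,\cdot)$ is odd. So $z(t,0)=0=\zeta_1$ and $z(t,L/2)=\bar m/2=\zeta_2$. Thus $x_1\equiv0$ and $x_2\equiv L/2$, and Theorem~\ref{thm:stab} applies with $T=\infty$ if $d$ is smaller than the gaps of $u$. We use it with a tolerance $\varepsilon'\le\varepsilon$.

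If $\varepsilon'$ is small, no chain is that close to $u$, by compactness. No positive steady state is that close either, by Lemma~\ref{lem:descent}(b) with $D=0$ and $H_k=\frac12\min h_k$. So $\fh(t)$ converges to a profile made of droplets. By symmetry, two of them are centred at the labels $0$ and $\bar m/2$. Their heights are within $\varepsilon'$ of $A(m_1)$ and $A(m_2)$, and Lemma~\ref{lem:drop}(3) gives the claim on the masses.
\end{proof}

\section{Discussion}\label{sec:disc}

A heated film governed by \eqref{eq:main} either settles at a positive steady state or breaks into droplets whose masses freeze. Except in the case of a chain, almost every fluid particle ends up at a definite place within a definite droplet. By Corollary~\ref{cor:two}, the final masses depend on the initial data and are not selected by minimising the energy. We close with three questions which our results do not answer.

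\head{Motion of the droplets} We do not prove that the positions $x_j(t)$ converge. Formal theory for related no-slip films predicts that a droplet can slide over long distances by absorbing the film ahead of it \cite{Li}. The friction inequality limits the absorbed mass but not the distance travelled. This is why Theorem~\ref{thm:stab} stops at a near-collision.

\head{The number of droplets} Theorem~\ref{thm:res} allows infinitely many droplets, as predicted in \cite{SSP,KDM}. Whether an infinite cascade of satellites actually forms from positive data remains open. Along such a cascade, the thinning would be constrained from both sides: \eqref{eq:rate} bounds the minimal height from above in an integral sense, and (W3) keeps the harmonic mean of $h(t)$ above $c/(1+t)$.

\head{Two dimensions} It is natural to expect that square and hexagonal arrays of round droplets are protected against ripening by the same mechanism. Our proof uses the mass coordinate and the pointwise bound of Lemma~\ref{lem:press}, both of which are one-dimensional. An analogue of Proposition~\ref{prop:fric} for the model in \cite{BoHJ} would have to choose the scale of the window separately along the contact line.

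\begin{thebibliography}{BoHJ}
\bibitem[BF]{BF} F.~Bernis and A.~Friedman, Higher order nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 83 (1990), 179--206.
\bibitem[BP]{BP} A.~L.~Bertozzi and M.~C.~Pugh, Long-wave instabilities and saturation in thin film equations, \emph{Comm. Pure Appl. Math.} 51 (1998), 625--661.
\bibitem[BoHJ]{BoHJ} S.~B\"ohmer, B.~Hilder and J.~Jansen, Pattern formation and film rupture in a two-dimensional thermocapillary thin-film model of the B\'enard--Marangoni problem, arXiv:2506.19795.
\bibitem[BT]{BT} W.~Boos and A.~Thess, Cascade of structures in long-wavelength Marangoni instability, \emph{Phys. Fluids} 11 (1999), 1484--1494.
\bibitem[BHJ]{BHJ} G.~Bruell, B.~Hilder and J.~Jansen, Thermocapillary thin films: periodic steady states and film rupture, \emph{Nonlinearity} 37 (2024); arXiv:2308.11279.
\bibitem[BCS]{BCS} A.~Burchard, M.~Chugunova and B.~K.~Stephens, Convergence to equilibrium for a thin-film equation on a cylindrical surface, \emph{Comm. Partial Differential Equations} 37 (2012), 585--609.
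\bibitem[CC]{CC} K.-L.~Cheung and K.-S.~Chou, On the stability of single and multiple droplets for equations of thin film type, \emph{Nonlinearity} 23 (2010), 3003--3028.
\bibitem[Ch]{Ch} R.~Chill, On the \L{}ojasiewicz--Simon gradient inequality, \emph{J. Funct. Anal.} 201 (2003), 572--601.
\bibitem[GW]{GW} K.~B.~Glasner and T.~P.~Witelski, Coarsening dynamics of dewetting films, \emph{Phys. Rev. E} 67 (2003), 016302.
\bibitem[Ha]{Ha} P.~S.~Hammond, Nonlinear adjustment of a thin annular film of viscous fluid surrounding a thread of another within a circular cylindrical pipe, \emph{J. Fluid Mech.} 137 (1983), 363--384.
\bibitem[JW]{JW} A.~F.~Jones and S.~D.~R.~Wilson, The film drainage problem in droplet coalescence, \emph{J. Fluid Mech.} 87 (1978), 263--288.
\bibitem[KDM]{KDM} S.~A.~Kedda, M.~C.~Dallaston and S.~W.~McCue, Long-time emergent dynamics of liquid films undergoing thermocapillary instability, arXiv:2403.00301.
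\bibitem[LP1]{LP1} R.~S.~Laugesen and M.~C.~Pugh, Energy levels of steady states for thin-film-type equations, \emph{J. Differential Equations} 182 (2002), 377--415.
\bibitem[LP2]{LP2} R.~S.~Laugesen and M.~C.~Pugh, Heteroclinic orbits, mobility parameters and stability for thin film type equations, \emph{Electron. J. Differential Equations} (2002); arXiv:math/0003209.
\bibitem[Li]{Li} J.~R.~Lister, J.~M.~Rallison, A.~A.~King, L.~J.~Cummings and O.~E.~Jensen, Capillary drainage of an annular film: the dynamics of collars and lobes, \emph{J. Fluid Mech.} 552 (2006), 311--343.
\bibitem[Or]{Or} A.~Oron, Nonlinear dynamics of three-dimensional long-wave Marangoni instability in thin liquid films, \emph{Phys. Fluids} 12 (2000), 1633--1645.
\bibitem[ORS]{ORS} F.~Otto, T.~Rump and D.~Slep\v cev, Coarsening rates for a droplet model: rigorous upper bounds, \emph{SIAM J. Math. Anal.} 38 (2006), 503--529.
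\bibitem[Pe]{Pe} J.~R.~A.~Pearson, On convection cells induced by surface tension, \emph{J. Fluid Mech.} 4 (1958), 489--500.
\bibitem[RH]{RH} P.~Rybka and K.-H.~Hoffmann, Convergence of solutions to Cahn--Hilliard equation, \emph{Comm. Partial Differential Equations} 24 (1999), 1055--1077.
\bibitem[SSP]{SSP} S.~Shklyaev, A.~V.~Straube and A.~Pikovsky, Superexponential droplet fractalization as a hierarchical formation of dissipative compactons, \emph{Phys. Rev. E} 82 (2010), 020601.
\bibitem[Si]{Si} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.
\bibitem[VH]{VH} S.~J.~VanHook, M.~F.~Schatz, J.~B.~Swift, W.~D.~McCormick and H.~L.~Swinney, Long-wavelength surface-tension-driven B\'enard convection: experiment and theory, \emph{J. Fluid Mech.} 345 (1997), 45--78.
\bibitem[WX]{WX} W.~Wu and X.~Xu, Global solutions to a fourth-order degenerate model for surface-tension-driven convection, arXiv:2608.16166.
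\end{thebibliography}

\end{document}
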